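\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\zerovec}{\mathbf{0}}
\newcommand{\rmd}{\mathrm{d}}
\renewcommand{\emptyset}{\varnothing}

\title{Exponential decay for the random connection model by deleting one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that, throughout the subcritical phase of the
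Poisson random connection model, the number of vertices in the cluster
of the origin has an exponential tail.
The connection function need only be symmetric and integrable.

We prove Vanneuville's comparison inequality for this model by induction
on the cluster size. Each step deletes one vertex and applies the
Harris--FKG inequality to its Poisson set of neighbours.
The proof takes place in the infinite continuum model, and needs no
approximation and no differential inequality.
\end{abstract}

\section{Introduction}

The vertices of the \emph{random connection model} (RCM) are the points
of a Poisson process of intensity $\lambda$ in $\R^d$. Two vertices $x$
and $y$ are adjacent with probability $g(x-y)$, and different pairs make
this decision independently. Penrose \cite{penrose} showed that when
$d\geq 2$ and $0<\int g<\infty$, infinite clusters appear at a critical
intensity $\lambda_c\in(0,\infty)$.

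This transition is \emph{sharp}: for every $\lambda<\lambda_c$, the
probability that the cluster of a typical vertex has $n$ or more vertices
is exponentially small in $n$. Our purpose is to give a simple proof
of this fact.

Several proofs are known. For radial non-increasing $g$, Meester
\cite{meester} showed that subcritical clusters have finite mean size.
K\"upper and Penrose \cite{kupper-penrose} obtained the exponential tail
for $g$ of bounded support. They adapted the argument of Duminil-Copin
and Tassion \cite{DT}, using the Mecke equation, the Margulis--Russo
formula and a stopping set lemma. Higgs \cite{higgs} proved it for all
integrable, radial, non-increasing $g$. That proof views the RCM as site
percolation on a much denser RCM, and shows through a discretisation and
large deviation estimates that the denser graph is close enough to
transitive for the stochastic comparison method of Vanneuville
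\cite{vanneuville} to apply.

Two later papers also treat marked models, which we do not consider.
Chebunin and Last \cite{chebunin-last} use a spatial Markov property and
stochastic ordering to pass from a finite mean to an exponential moment,
and differential inequalities in the style of Aizenman and Barsky
\cite{AB} to show that the mean is finite. Their result covers every
symmetric integrable $g$. Caicedo and Kolesnikov \cite{caicedo-kolesnikov}
combine a lattice approximation with Hutchcroft's use of the OSSS
inequality \cite{hutchcroft}.

The work closest to ours is \cite{vanneuville} and \cite{higgs}. The
guiding idea is Vanneuville's: conditioning a cluster to avoid a sparse
random set of ``green'' vertices shrinks it less than a small decrease in
the percolation parameter does. What we add is a formulation in which this
can be proved by a direct induction in the continuum. We allow any finite
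set of roots, and any intensity function bounded by $\lambda$. If we delete
a root and declare its neighbours to be roots, we obtain another model
of the same kind, whose cluster has one vertex fewer. It is therefore
enough to make the comparison for the neighbours of a single vertex, and
these form a finite Poisson process. The only substantial result we quote
is the Harris--FKG inequality for Poisson processes.

\subsection{Definitions}

\begin{definition}[Random connection model]
	\label{def:rcm}
	Let $d\geq1$. A \emph{connection function} is a measurable map
	$g:\R^d\to[0,1]$ such that $g(-x)=g(x)$ for all $x$ and
	\begin{equation}
		\label{eq:g-finite}
		\int_{\R^d}g(x)\,\rmd x<\infty .
	\end{equation}
	For a countable family $V$ of points of $\R^d$, the random graph
	$G_g(V)$ has vertex set $V$, and each pair of different vertices
	$x,y$ forms an edge independently with probability $g(x-y)$.
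	If $V$ is random, this describes the edges conditionally on $V$.
	We write $\bbP_\lambda$ and $\E_\lambda$ for probability and
	expectation when $V$ consists of the origin $\zerovec$ and a Poisson
	process of intensity $\lambda>0$.
\end{definition}

\begin{definition}[Volume tail and critical intensity]
	Write $\cC_0$ for the vertex set of the component of $\zerovec$, and put
	\[
	\psi_n(\lambda):=\bbP_\lambda[|\cC_0|\geq n],
	\qquad
	\lambda_c:=\sup\{\lambda>0:\bbP_\lambda[|\cC_0|=\infty]=0\}.
	\]
\end{definition}

\begin{remark}
	Adding an independent Poisson process to $V$ can only enlarge $\cC_0$.
	Hence $\psi_n$ is non-decreasing, and $\cC_0$ is almost surely finite
	for every $\lambda<\lambda_c$. The value $\lambda_c=\infty$ is allowed.
\end{remark}

\subsection{Main results}

\begin{theorem}[Exponential decay]
	\label{thm:decay}
	For every connection function $g$ and every $\lambda\in(0,\lambda_c)$,
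	there are constants $c,C>0$ such that
	\[
	\psi_n(\lambda)\leq Ce^{-cn}\qquad\text{for all }n\in\N .
	\]
\end{theorem}

As in \cite{vanneuville,higgs}, we deduce this from an inequality between
two intensities, stated in terms of a ghost field.

\begin{definition}[Ghost field]
	Given $h>0$, colour each vertex green independently with probability
	$1-e^{-h}$. The probability that $\cC_0$ has a green vertex is
	\[
	m_h(\lambda):=1-\E_\lambda\big[e^{-h|\cC_0|}\big],
	\]
	where $e^{-\infty}:=0$.
\end{definition}

The origin is isolated with probability $e^{-\lambda\int g}>0$,
so $m_h(\lambda)<1$.

\begin{theorem}[Comparing two intensities]
	\label{thm:compare}
	For every connection function $g$, all $\lambda,h\in(0,\infty)$
	and all $n\in\N$,
	\[
	\psi_n\big(\lambda(1-m_h(\lambda))\big)
	\leq\frac{\psi_n(\lambda)}{1-m_h(\lambda)}\,e^{-hn}.
	\]
\end{theorem}

\begin{remark}
	These are the two main theorems of \cite{higgs}, without the assumption
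	made there that $g$ is radial and non-increasing. In this generality
	Theorem~\ref{thm:decay} is due to \cite{chebunin-last}. The inequality
	in Theorem~\ref{thm:compare} was first proved in \cite{vanneuville},
	for Bernoulli percolation on transitive graphs.
\end{remark}

\section{Proof of main results}

Section~\ref{sec:comparison} contains the induction and derives both
theorems from it. The induction uses one estimate, on the effect of adding
a root, which we prove in Section~\ref{sec:extra-root}.

Until the proof of Theorem~\ref{thm:decay} we fix $\lambda,h\in(0,\infty)$
and set
\[
q:=1-m_h(\lambda)=\E_\lambda\big[e^{-h|\cC_0|}\big]\in(0,1).
\]

\subsection{Stochastic comparison}
\label{sec:comparison}

A \emph{configuration} is a finite multiset of points of $\R^d$; repeated
points count as different vertices. We write $A+B$ for union with
multiplicity, and $A+x$ for $A+\{x\}$. A function $u$ of configurations is
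\emph{increasing} if $u(B+y)\geq u(B)$ for all $B$ and $y$.
A \emph{density} is a measurable function $\rho:\R^d\to[0,\lambda]$.

\begin{definition}[Several roots]
	Let $A$ be a configuration, whose points we call \emph{roots}, and let
	$\eta$ be a Poisson process whose intensity is a density $\rho$.
	Let $S(A,\rho)$ be the number of vertices of $G_g(A+\eta)$ whose
	component contains a root. For integers $n\geq0$ put
	\[
	P_n(A,\rho):=\bbP[S(A,\rho)\geq n],
	\qquad
	Z_n(A,\rho):=\E\big[e^{-hS(A,\rho)}\,\mathbf{1}\{S(A,\rho)\geq n\}\big],
	\]
	and let $Z:=Z_0$.
\end{definition}

Thus $S(\emptyset,\rho)=0$, and $S(\{\zerovec\},\lambda)$ has the law of
$|\cC_0|$ under $\bbP_\lambda$. Adding roots or Poisson points can only
enlarge the set being counted, so $S(A,\rho)$ is stochastically increasing
in both $A$ and $\rho$.

The first lemma is a one-vertex form of the spatial Markov property of the
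RCM (see \cite[Section 5]{chebunin-last}). Write $g_x(y):=g(y-x)$.

\begin{lemma}[Deleting a root]
	\label{lem:delete}
	Let $x\in\R^d$ and let $\rho$ be a density. Put $\sigma:=\rho(1-g_x)$,
	and let $\xi$ be a Poisson process of intensity $\rho g_x$, which is
	almost surely finite by \eqref{eq:g-finite}. Then for every
	configuration $A$ and every $n\geq0$,
	\begin{align}
		P_{n+1}(A+x,\rho)&=\E\big[P_n(A+\xi,\sigma)\big],\label{eq:P}\\
		Z_{n+1}(A+x,\rho)&=e^{-h}\,\E\big[Z_n(A+\xi,\sigma)\big],\label{eq:Zn}\\
		Z(A+x,\rho)&=e^{-h}\,\E\big[Z(A+\xi,\sigma)\big].\label{eq:Z}
	\end{align}
\end{lemma}

\begin{proof}
	In $G_g(A+x+\eta)$, split $\eta$ into the points $\xi$ which are
	adjacent to $x$ and the remaining points $\zeta$. Each $y\in\eta$ goes
	to $\xi$ independently with probability $g_x(y)$. By the thinning
	theorem \cite[Section 5.3]{last-penrose}, $\xi$ and $\zeta$ are
	independent Poisson processes of intensities $\rho g_x$ and $\sigma$.
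	The split uses only edges at $x$, so given $\xi$ and $\zeta$, the graph
	obtained by deleting $x$ has the law of $G_g(A+\xi+\zeta)$.

	A vertex other than $x$ is connected to $A+x$ in the original graph
	if and only if it is connected to $A+\xi$ after $x$ is deleted.
	Hence, given $\xi$, the variable $S(A+x,\rho)$ has the law of
	$1+S(A+\xi,\sigma)$. All three identities follow.
\end{proof}

We use the Harris--FKG inequality in the following form
\cite[Theorem 20.4]{last-penrose}. If $\xi$ is a Poisson process on $\R^d$
with finite intensity measure, and $u,w$ are measurable increasing
functions such that $u(\xi)$ and $w(\xi)$ are square integrable, then
\[
\E[u(\xi)]\,\E[w(\xi)]\leq\E[u(\xi)w(\xi)].
\]
The next lemma is a standard consequence. It is a special case of the
Holley--Preston comparison for point processes (see \cite{georgii-kuneth}).

\begin{lemma}[Comparison for a finite Poisson process]
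	\label{lem:poisson}
	Let $\mu$ be a finite measure on $\R^d$, and let $\xi$ and $\xi'$ be
	Poisson processes with intensity measures $\mu$ and $q\mu$.
	Let $u,v$ be measurable functions from configurations to $[0,1]$.
	Suppose that $u$ is increasing and that $v(B+y)\geq q\,v(B)$ for all
	$B$ and $y$. Then
	\[
	\E[u(\xi')]\,\E[v(\xi)]\leq\E[u(\xi)v(\xi)].
	\]
\end{lemma}

\begin{proof}
	Given their numbers of points, $\xi$ and $\xi'$ have the same law.
	Taking the ratio of two Poisson mass functions, we see that the law of
	$\xi$ has Radon--Nikodym derivative
	$L(B)=e^{-(1-q)\mu(\R^d)}q^{-|B|}$ with respect to the law of $\xi'$.
	The assumption on $v$ says that $Lv$ is increasing, and $L(\xi')$ is
	square integrable because $|\xi'|$ is Poisson. By Harris--FKG,
	\[
	\E[u(\xi')]\,\E[v(\xi)]
	=\E[u(\xi')]\,\E[(Lv)(\xi')]
	\leq\E[(Luv)(\xi')]
	=\E[u(\xi)v(\xi)].\qedhere
	\]
\end{proof}

The condition on $v$ will come from the estimate
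\begin{equation}
	\label{eq:extra-root}
	Z(A+y,\rho)\geq q\,Z(A,\rho),
\end{equation}
which is Proposition~\ref{prop:extra-root} below.

We can now carry out the induction. In terms of the ghost field, $Z_n/Z$
is the probability that $S\geq n$, given that no root is connected to a
green vertex. So the next statement says that this conditioning reduces $S$
less than multiplying the intensity by $q$ does.

\begin{proposition}[Comparison for the RCM]
	\label{prop:main}
	For every $n\geq0$, every configuration $A$ and every density $\rho$,
	\[
	P_n(A,q\rho)\,Z(A,\rho)\leq Z_n(A,\rho).
	\]
\end{proposition}

\begin{proof}
	We use induction on $n$, for all roots and densities at once.
	For $n=0$ the two sides are equal. Assume the claim for $n$, and
	consider $n+1$. If there are no roots, the left-hand side is zero.
	Otherwise write the roots as $A+x$. Let $\sigma:=\rho(1-g_x)$, let
	$\xi$ and $\xi'$ be Poisson processes of intensities $\rho g_x$ and
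	$q\rho g_x$, and define
	\[
	u(B):=P_n(A+B,q\sigma),\qquad v(B):=Z(A+B,\sigma).
	\]
	Then $u$ is increasing, and $v(B+y)\geq q\,v(B)$ by
	\eqref{eq:extra-root}. Applying \eqref{eq:P} to the density $q\rho$
	and \eqref{eq:Z} to the density $\rho$, we get
	\begin{align*}
		P_{n+1}(A+x,q\rho)\,Z(A+x,\rho)
		&=e^{-h}\,\E[u(\xi')]\,\E[v(\xi)]\\
		&\leq e^{-h}\,\E[u(\xi)v(\xi)]
		&&\text{by Lemma~\ref{lem:poisson}}\\
		&\leq e^{-h}\,\E\big[Z_n(A+\xi,\sigma)\big]
		&&\text{by induction}\\
		&=Z_{n+1}(A+x,\rho)
		&&\text{by \eqref{eq:Zn}.}\qedhere
	\end{align*}
\end{proof}

The two theorems now follow as they do in \cite{vanneuville}.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
	Take $A=\{\zerovec\}$ and $\rho\equiv\lambda$ in
	Proposition~\ref{prop:main}. Since $Z(\{\zerovec\},\lambda)=q$, we obtain
	\[
	q\,\psi_n(q\lambda)
	\leq\E_\lambda\big[e^{-h|\cC_0|}\,\mathbf{1}\{|\cC_0|\geq n\}\big]
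	\leq e^{-hn}\psi_n(\lambda).\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
	Pick $\lambda_1\in(\lambda,\lambda_c)$. At intensity $\lambda_1$ the
	cluster $\cC_0$ is almost surely finite, so $m_h(\lambda_1)\to0$ as
	$h\downarrow0$ by bounded convergence. Choose $h>0$ with
	$1-m_h(\lambda_1)\geq\lambda/\lambda_1$. By monotonicity of $\psi_n$
	and Theorem~\ref{thm:compare} at intensity $\lambda_1$,
	\[
	\psi_n(\lambda)\leq\psi_n\big(\lambda_1(1-m_h(\lambda_1))\big)
	\leq\frac{\lambda_1}{\lambda}\,e^{-hn}.\qedhere
	\]
\end{proof}

\subsection{The cost of an extra root}
\label{sec:extra-root}

It remains to prove \eqref{eq:extra-root}. It plays the part of the bound
on pivotal probabilities in \cite{vanneuville}, and replaces the asymptotic
transitivity of \cite{higgs}. The idea is to delete every root except $y$,
which leaves $y$ alone in a process of intensity at most $\lambda$.
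(A footnote in \cite{vanneuville} suggests a similar order of exploration.)
The proof uses only Lemma~\ref{lem:delete} and monotonicity.

\begin{proposition}[One more root]
	\label{prop:extra-root}
	Inequality \eqref{eq:extra-root} holds for every configuration $A$,
	every $y\in\R^d$ and every density $\rho$.
\end{proposition}

\begin{proof}
	Fix $y$ and let $D(A,\rho):=q\,Z(A,\rho)-Z(A+y,\rho)$. Let $M$ be the
	supremum of $D$ over all configurations and densities. Then
	$|M|\leq1$, and we must show that $M\leq0$.

	For the empty configuration, monotonicity in $\rho$ and translation
	invariance give
	\[
	D(\emptyset,\rho)=q-Z(\{y\},\rho)\leq q-Z(\{y\},\lambda)=0 .
	\]
	Any other configuration can be written as $A+x$. The density $\sigma$
	and the law of $\xi$ in Lemma~\ref{lem:delete} depend only on $x$ and
	$\rho$. So applying \eqref{eq:Z} to both terms of $D$ gives
	\[
	D(A+x,\rho)=e^{-h}\,\E\big[D(A+\xi,\sigma)\big]\leq e^{-h}M .
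	\]
	Therefore $M\leq\max\{0,e^{-h}M\}$, and since $h>0$ this forces $M\leq0$.
\end{proof}

\end{document}
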